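# Transmission eigenvalues for contrasts that change sign or vanish to high order at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove discreteness of interior transmission eigenvalues for contrasts that may vanish to any order at the boundary and may change sign along it. This extends the main theorem of H.-M. Nguyen and Q.-H. Nguyen. For the Helmholtz equation it gives discreteness for an open dense set of $C^1$ refractive indices, with no sign condition. We also show that some hypothesis is necessary: there are smooth radial indices, different from $1$ almost everywhere in the ball, whose transmission eigenvalues are dense in $\mathbb C$.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with smooth boundary $\Gamma$ and outward normal $\nu$. Let $A_1,A_2$ be measurable real symmetric matrix fields and $\Sigma_1,\Sigma_2$ measurable functions, with $\Lambda^{-1}I\le A_j\le\Lambda I$ and $\Lambda^{-1}\le\Sigma_j\le\Lambda$. The transmission eigenvalue problem is
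$$\operatorname{div}(A_j\nabla u_j)=\lambda\Sigma_ju_j\ \text{ in }\Omega,\qquad u_1=u_2,\quad A_1\nabla u_1\cdot\nu=A_2\nabla u_2\cdot\nu\ \text{ on }\Gamma. \tag{1}$$
Put
$$\delta=\operatorname{dist}(\cdot,\Gamma),\qquad B=A_1-A_2,\qquad m=\Sigma_1-\Sigma_2 .$$
In terms of $v=u_2\in H^1(\Omega)$ and $w=u_1-u_2\in H^1_0(\Omega)$, problem (1) reads
$$\begin{aligned}
&\int A_2\nabla v\cdot\nabla\omega+\lambda\Sigma_2v\omega=0 &&(\omega\in C_c^\infty(\Omega)),\\
&\int (A_1\nabla w+B\nabla v)\cdot\nabla\phi+\lambda(\Sigma_1w+mv)\phi=0 &&(\phi\in H^1(\Omega)).
\end{aligned}\tag{2}$$
When $B=0$ near $\Gamma$ we admit the larger class $v\in L^2(\Omega)\cap H^1_{loc}(\Omega)$. This includes the usual formulation $v\in L^2$, $w\in H^2_0$ of the *Helmholtz case* $A_1=A_2=I$, $\Sigma_1=n$, $\Sigma_2=1$, $\lambda=-k^2$.

The spectrum is *discrete in* an open set if each compact subset contains finitely many eigenvalues, each with a finite-dimensional eigenspace.

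### 1.2 Known results

Extending [BCH, S, LV1, LV2], Nguyen and Nguyen [NN] proved discreteness under either of the following conditions near $\Gamma$:

- $B\ge c\delta^\alpha I$ and $m\ge0$, with $0\le\alpha<2$ (their main result, Theorem 1);
- $B=0$ and $m\ge c\delta^\alpha$, with $0\le\alpha<2$ (their Theorem 3).

They also treat $B\ge c\delta^\alpha I$ with $\alpha<2$ and $\Sigma_2$ large. Their last theorem covers continuous coefficients satisfying the complementing condition and $(A_1\nu\cdot\nu)\Sigma_1\ne(A_2\nu\cdot\nu)\Sigma_2$ on all of $\Gamma$. Vodev [V] describes the conditions of [NN] as the most general known.

Serov and Sylvester [SS] treat real eigenvalues in the Helmholtz case, for positive contrasts bounded above and below by powers of $\delta$. Bonnet-Ben Dhia and Chesnel [BC] prove discreteness for certain planar composite media in which $B$ changes sign on $\Gamma$, under conditions that make the problem Fredholm in $H^1$.

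For the Helmholtz case, the 2026 survey [CV] gives as the state of the art the condition that $n-1$ has a strict sign near $\Gamma$ [S, K]. It lists understanding the spectrum without conditions on $n-1$ as a long-standing open problem. None of these results covers $n=1+x_1/2$ in the unit ball.

### 1.3 New results

Fix $0\le\gamma\le\alpha$ and assume
$$|B|+|m|\le C\delta^\gamma\quad\text{in }\Omega. \tag{3}$$
This is no restriction when $\gamma=0$. Say that $A_1$ is *continuous at $\Gamma$* if it has an essential limit at each point of $\Gamma$. We consider two regimes.

- **(A)** $\alpha<\gamma+2$. If $\gamma>0$, then $A_1$ is continuous at $\Gamma$.
- **(S)** $\alpha<\gamma+4$, $B=0$ near $\Gamma$, and $A_1$ is continuous at $\Gamma$.

Let $M$ be a bounded symmetric matrix field and $\sigma$ a bounded real function. The pair $(M,\sigma)$ is *positive at* a compact set $S\subset\Gamma$ if there is $c>0$ such that:

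- in regime (A): for each $\varepsilon>0$, we have $M\ge c\delta^\alpha I$ and $\sigma\ge-\varepsilon\delta^\alpha$ in some neighborhood of $S$;
- in regime (S): $M=0$ and $\sigma\ge c\delta^\alpha$ in a neighborhood of $S$.

A point $x_0\in\Gamma$ is **definite** if $(B,m)$ or $(-B,-m)$ is positive at $x_0$. It is a **crossing point** if both of the following hold:

1. $|B|+|m|=o(\delta^\alpha)$ as $x\to x_0$.
2. Near $x_0$ there is a smooth vector field $X$, tangent to $\Gamma$, such that the distributional derivatives $XA_j$ (taken entrywise) and $X\Sigma_j$ are bounded, and $(XB,Xm)$ is positive at $x_0$.

**Theorem 1.** *Assume (3), and assume (A) or (S). Suppose that every point of $\Gamma$ is definite, or that $\alpha=\gamma$ and every point of $\Gamma$ is definite or a crossing point.*

*In regime (A) the spectrum is discrete in $\mathbb C$. In regime (S) it is discrete in $\mathbb C\setminus\{0\}$, and if $B\equiv0$ the eigenvalues do not accumulate at $0$ either.*

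Regime (A) with $\gamma=0$ contains [NN, Theorem 1], again for merely measurable coefficients. Theorem 1 goes further in three ways.

- The contrasts may pass through zero and change sign along $\Gamma$.
- The vanishing order $\alpha$ may be arbitrarily large, with no sign condition away from $\Gamma$.
- When $A_1$ is continuous at $\Gamma$, the range $\alpha<2$ of [NN, Theorem 3] becomes $\alpha<4$, with no additional upper bound on $m$.

**Corollary 2.** *Suppose the coefficients are $C^1$ up to the boundary in a neighborhood of $\Gamma$.*

*(a) In the Helmholtz case, suppose that $1$ is a regular value of $n|_\Gamma$. Then the eigenvalues have no finite accumulation point, and the nonzero ones have finite multiplicity. The hypothesis holds for an open dense set of positive $n\in C^r(\overline\Omega)$, for each $1\le r\le\infty$.*

*(b) Let $A_j=a_jI$. Suppose that $0$ is a regular value of $(a_1-a_2)|_\Gamma$ and that $(a_1-a_2)(\Sigma_1-\Sigma_2)\ge0$ on $\Gamma$. Then the spectrum is discrete in $\mathbb C$.*

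Theorem 1 also covers $n=1+\frac12x_1(1-|x|^2)^\alpha$ in the unit ball for every $\alpha\ge0$: take $X$ to be a rotation field.

Without any condition on the contrast, discreteness fails even in the Helmholtz case.

**Theorem 3.** *Let $\Omega$ be the unit ball. Let $\mathcal F$ be the set of real radial $m\in C^\infty(\mathbb R^d)$ with $m>-1$ and $m=0$ outside $\Omega$, with the $C^\infty$ topology. For a residual set of $m\in\mathcal F$, the index $n=1+m$ satisfies $n\neq1$ a.e. in $\Omega$, its transmission eigenvalues $\lambda$ are dense in $\mathbb C$, and the real ones are dense in $\mathbb R$.*

The functions $u_2$ in the proof are entire solutions of the Helmholtz equation. So these media also have non-scattering wave numbers dense in $(0,\infty)$.

**Proposition 4.** *(a) For every $\gamma\ge0$, Theorem 1 fails in regime (A) if $\alpha=\gamma+2$ is allowed. (b) In regime (S), eigenvalues can accumulate at $0$ when $B\not\equiv0$.*

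By the example in (b), [NN, Theorem 3] must likewise be read in $\mathbb C\setminus\{0\}$. We do not treat sign changes by jumps, and we do not claim that the number $4$ in (S) is optimal.

**Method.** We prove an a priori estimate at one large real value of $\lambda$. At definite points we localize the energy identities of [NN]. At crossing points we differentiate the equations along the flow of $X$, as in the virial theorem and positive commutator method for Schrödinger operators [W, M]. High-order vanishing is handled by a weighted estimate for the Cauchy problem. The rescaling of $w$ by $\lambda$ in regime (S) follows [S, K].

## 2. A weighted estimate for the Cauchy problem

Write $\|\cdot\|$ for the $L^2$ norm and $\|u\|_s=\|\delta^{s/2}u\|$. For small $h>0$ put
$$\mathfrak a_j(u,\phi)=\int A_j\nabla u\cdot\nabla\phi+h^{-2}\Sigma_ju\phi,\qquad \mathfrak b=\mathfrak a_1-\mathfrak a_2,\qquad \rho=\min(1,\delta/h).$$
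Let $\eta=\eta_0(\delta/h)$, where $\eta_0$ is smooth, $0\le\eta_0\le1$, $\eta_0=1$ on $[0,\frac12]$ and $\eta_0=0$ on $[1,\infty)$.

A *weight of order $N$* is a locally Lipschitz function $\theta>0$ on $(0,\infty)$ with $-N\theta(t)/t\le\theta'(t)\le0$. On $\Omega$ we write $\theta$ for $\theta(\delta)$.

We use two Hardy inequalities, usually along the normals to $\Gamma$:
$$\|\theta z/t\|_{L^2(0,a)}\le2\|\theta z'\|_{L^2(0,a)}\qquad\text{if }z(0)=0, \tag{4}$$
$$\int_0^\infty t^s|z|^2\le\frac4{(s+1)^2}\int_0^\infty t^{s+2}|z'|^2\qquad\text{if }s>-1\text{ and }z=0\text{ for large }t. \tag{5}$$
Inequality (4) follows from the unweighted one, because $\theta(t)|z(t)|\le\int_0^t\theta|z'|$. Set
$$[w]_\theta=\|\theta\nabla w\|+h^{-1}\|\theta w\|+\|\theta w/\delta\|.$$
By (4), the last term is bounded by a constant times the sum of the first two when $w\in H^1_0$.

**Lemma 5.** *Assume that $N=0$ or that $A_1$ is continuous at $\Gamma$. There are $C,h_0>0$ with the following property. Let $h<h_0$, let $\theta$ be a weight of order $N$, and let $w\in H_0^1(\Omega)$ and $g,F\in L^2$ satisfy*
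$$\mathfrak a_1(w,\phi)=\int g\phi+F\cdot\nabla\phi\qquad\text{for all }\phi\in H^1(\Omega).$$
*Then:*

*(a) $[w]_\theta\le C(\|\theta F\|+h\|\theta g\|)$.*

*(b) If $A_1$ is continuous at $\Gamma$, then $[w]_{\theta/\rho}\le C(\|\theta F/\rho\|+h\|\theta g\|)$.*

*Proof.* For (a), replace $\theta$ by $\theta(\cdot+\varepsilon)$ and use monotone convergence. We may thus assume that $\theta$ is bounded, so that $[w]_\theta<\infty$. Put $J=\|\theta F\|+h\|\theta g\|$.

*Step 1: outside a thin layer.* Let $\vartheta=\theta(\delta+Rh)$. Then $\vartheta\le\theta$ and $|\nabla\vartheta|\le N\vartheta/(Rh)$. Test with $\vartheta^2\bar w$ and take $R=R(N,\Lambda)$ large, as in Agmon's estimates. This gives $\|\vartheta\nabla w\|+h^{-1}\|\vartheta w\|\le CJ$, which proves (a) if $N=0$. Since $\theta\le(1+R/\varepsilon)^N\vartheta$ where $\delta>\varepsilon h$, we also get
$$\|\theta\nabla w\|_{L^2(\delta>\varepsilon h)}+h^{-1}\|\theta w\|_{L^2(\delta>\varepsilon h)}\le C_\varepsilon J. \tag{6}$$
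This step is valid on the half-line as well, for every $h>0$.

*Step 2: constant coefficients.* Consider the half-line with $A_1=\Sigma_1=1$ and any $h>0$. The function $z=w'-F$ satisfies $z'=h^{-2}w-g$ and $z(0)=0$. In $L^2(0,h/4)$, inequality (4) gives $\|\theta w\|\le\frac h2\|\theta w'\|$ and $\|\theta z\|\le\frac h2\|\theta z'\|$. Hence $\|\theta w'\|\le J+\frac14\|\theta w'\|$ on that interval. Together with (6), this proves (a) on the half-line, uniformly in $h>0$.

On the half-space $x_d>0$ with $A_1=I$ and $\Sigma_1=1$, take the tangential Fourier transform and write $F=(F_{\rm tan},F_d)$. For a.e. $\xi$ we obtain the half-line problem with parameter $h_\xi=(|\xi|^2+h^{-2})^{-1/2}$ and data $\hat g-i\xi\cdot\hat F_{\rm tan}$ and $\hat F_d$. Since $h_\xi\le h$ and $h_\xi|\xi|\le1$, Plancherel's theorem gives (a).

A linear change of variables preserving $x_d$ extends this to $A_1=A^0$, $\Sigma_1=A^0_{dd}$, for any constant positive matrix $A^0$. The constant depends only on $N$ and the ellipticity bounds.

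*Step 3: freezing coefficients.* Fix finitely many boundary charts in which $x_d=\delta$. The transformed coefficients $\tilde A,\tilde\Sigma$ are bounded and uniformly positive, and $\tilde A$ is continuous at the boundary. Take a finite partition of unity near $\Gamma$ such that, on the support of each member $\chi$, the matrix $\tilde A$ is within $\varepsilon_0$ of a constant matrix $A^0$.

The function $\chi w$ solves the equation of the lemma with data
$$\chi g+(F-A_1\nabla w)\cdot\nabla\chi,\qquad \chi F+wA_1\nabla\chi .$$
In the chart, move $(\tilde A-A^0)\nabla(\chi w)$ and $h^{-2}(\tilde\Sigma-A^0_{dd})\chi w$ to the data and apply Step 2. The first of these terms is absorbed if $\varepsilon_0$ is small. Summing over $\chi$, and using (6) away from $\Gamma$, we get
$$[w]_\theta\le C\big(J+h[w]_\theta+h^{-1}\|\theta w\|\big).$$
By (6), $h^{-1}\|\theta w\|\le\varepsilon\|\theta w/\delta\|+C_\varepsilon J$. Taking $\varepsilon$ and $h_0$ small proves (a).

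*Step 4: proof of (b).* In normal coordinates $(y,t)$, $t=\delta$, write $dx=j\,dy\,dt$ and set $z=j^{-1}\int_0^tgj\,ds$. Integration by parts in $t$ gives
$$\int g\phi=\int\tilde g\phi+\tilde F\cdot\nabla\phi,\qquad \tilde g=(1-\eta)g-z\,\partial_t\eta,\quad \tilde F=-\eta z\nabla\delta .$$
By (4), $\|\theta z/\rho\|_{L^2(\delta<h)}\le Ch\|\theta g\|$. Also $\rho\ge\frac12$ on the support of $1-\eta$. Thus
$$\|\theta\tilde F/\rho\|+h\|\theta\tilde g/\rho\|\le Ch\|\theta g\|.$$
Now apply (a) with the weight $\theta/\rho$, which has order $N+1$. ∎

## 3. The a priori estimate

Assume the hypotheses of Theorem 1.

### 3.1 Setting

In regime (A) put
$$\kappa=1,\qquad p=\gamma,\qquad K=\emptyset,\qquad\mathcal V=H^1(\Omega),\qquad\mathcal W=H^1_0(\Omega).$$
In regime (S) put $\kappa=\rho$, $p=2+\frac{\alpha+\gamma}2$, $K=\operatorname{supp}B\Subset\Omega$, and
$$\mathcal V=\{v\in H^1_{loc}:\|v\|+\|\nabla v\|_2<\infty\},\qquad \mathcal W=\{w\in H^1_{loc}:\|w\|_{-4}+\|\nabla w\|_{-2}<\infty\}.$$
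Cutting off at distance $\varepsilon$ from $\Gamma$ and mollifying shows that $C_c^\infty(\Omega)$ is dense in these last two spaces.

In both regimes $\gamma\le p\le\alpha+2$ and $\mathcal W\subset\mathcal V$. The forms $\mathfrak a_j$ are bounded on $\mathcal V\times\mathcal W$, and $\mathfrak b$ is bounded on $\mathcal V\times\mathcal V$.

We study solutions $(v,w)\in\mathcal V\times H_0^1$ of
$$\begin{aligned}\mathfrak a_2(v,\omega)&=\int f\omega&&(\omega\in C_c^\infty(\Omega)),\\ \mathfrak a_1(w,\phi)+\mathfrak b(v,\phi)&=\int g\phi+G\cdot\nabla\phi&&(\phi\in H^1(\Omega)).\end{aligned}\tag{7}$$
Here $f,g,G\in L^2$, $G=0$ outside $K$, and
$$D^2:=\|f\|_p^2+\|g\|_{-p}^2+\|G\|^2<\infty .$$
For a bounded function $\chi$ define
$$E_\chi^2=\|\chi\kappa\nabla v\|_\alpha^2+h^{-2}\|\chi v\|_\alpha^2,\qquad P_\chi^2=\|\chi B\nabla v\|_{-\gamma}^2+h^{-2}\|\chi mv\|_{-\gamma}^2 .$$
Write $E,P$ when $\chi=1$. Both are finite, by (3). Finally put
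$$W=[w]_{\delta^{-\gamma/2}/\kappa},\qquad H^2=E^2+P^2+W^2 .$$

**Proposition 6.** *For every sufficiently small $h$ there is $C_h$ such that $H\le C_hD$ for all solutions of (7).*

In the proof we take all functions real, by separating real and imaginary parts. Constants $C$ do not depend on $h$ or on the solution, while $C_h$ may depend on $h$.

Apply Lemma 5 with $\theta=t^{-\gamma/2}$ and data $g-h^{-2}mv$ and $G-B\nabla v$. Use part (a) in regime (A). Use part (b) in regime (S), where $\rho=1$ on $K$ for small $h$. This gives
$$W\le C(P+D). \tag{8}$$
In particular $H<\infty$ and $w\in\mathcal W$. By density, (7) holds for all $\omega\in\mathcal W$ and $\phi\in\mathcal V$.

There is also $\tau>0$ such that
$$\|v\|_{p-\tau}+\|w\|_{-p-\tau}\le C_hH. \tag{9}$$
In regime (S), take $\tau=p-\alpha=\gamma+4-p$ and use the definitions of $E$ and $W$. In regime (A), take $\tau=\min(\frac12,\gamma+2-\alpha)$. Then (5) gives $\|v\|_{\gamma-\tau}\le C(\|\nabla v\|_\alpha+\|v\|_\alpha)$, and $\|w\|_{-\gamma-2}\le W$.

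A *cutoff* is a function $\chi\in C^\infty(\overline\Omega;[0,1])$ independent of $h$. **If $\alpha>\gamma$, we also require $\nabla\chi=0$ near $\Gamma$.** Thus $\delta^\alpha$ and $\delta^\gamma$ are always comparable on $\operatorname{supp}\nabla\chi$.

Only finitely many cutoffs will be used. The constants $C,C_h$ and the required smallness of $h$ may depend on them. Constants $C_0$ depend neither on the cutoffs nor on $h$.

We write $\mathcal R$ for any quantity with
$$|\mathcal R|\le ChH^2+C_hD^2 .$$
For example, $C_hDH=\mathcal R$. It suffices to prove $H^2\le\mathcal R$.

### 3.2 Consequences of the equation for $v$

**Lemma 7.** *(a) If the cutoff $\chi$ has compact support in $\Omega$, then $E_\chi^2+P_\chi^2\le\mathcal R$.*

*(b) If $(M,\sigma)$ is positive at $S$, there is $c'>0$ such that, for cutoffs supported close enough to $S$,*
$$\int\chi^2\big(M\nabla v\cdot\nabla v+h^{-2}\sigma v^2\big)\ge c'E_\chi^2-\mathcal R .$$

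*Proof.* Let $\zeta=\chi\rho\,\delta^{\alpha/2}$. Then $|\nabla\zeta|\le\delta^{\alpha/2}(C_0\chi/h+|\nabla\chi|)$ and $\zeta^2v\in\mathcal W$. Testing the first equation of (7) with $\zeta^2v$ gives
$$\|\chi\rho\nabla v\|_\alpha^2+h^{-2}\|\chi\rho v\|_\alpha^2\le C_0\int\zeta|\nabla\zeta||\nabla v||v|+C_0\int\zeta^2|fv| .$$
The last integral is at most $C_h\|f\|_{\alpha+2}\|v\|_\alpha=\mathcal R$. Also $\|\rho\nabla v\|_\alpha\|v\|_\alpha\le hE^2=\mathcal R$.

In case (a) we have $\rho=1$ on $\operatorname{supp}\chi$ and $|\nabla\zeta|\le C$. So $E_\chi^2\le\mathcal R$, and $P_\chi\le CE_\chi$ finishes the proof.

For a general cutoff we obtain
$$\|\chi\rho\nabla v\|_\alpha^2+h^{-2}\|\chi\rho v\|_\alpha^2\le C_0h^{-1}\|\chi\rho\nabla v\|_\alpha\|\chi v\|_\alpha+\mathcal R. \tag{10}$$
In regime (S) this yields $E_\chi^2\le C_0h^{-2}\|\chi v\|_\alpha^2+\mathcal R$, which proves (b).

In regime (A), inequality (5) applied to $\eta z$ gives $\|z\|_\alpha\le C_0(h\|\nabla z\|_\alpha+\|\rho z\|_\alpha)$ for $z\in H^1(\Omega)$. Take $z=\chi v$ and use (10):
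$$h^{-2}\|\chi v\|_\alpha^2\le C_0\|\chi\nabla v\|_\alpha^2+C_0h^{-1}\|\chi\nabla v\|_\alpha\|\chi v\|_\alpha+\mathcal R .$$
Hence $E_\chi^2\le C_0\|\chi\nabla v\|_\alpha^2+\mathcal R$. The integral in (b) is therefore at least $(c/C_0-\varepsilon)E_\chi^2-\mathcal R$. Choose $\varepsilon=c/(2C_0)$ in the definition of positivity. ∎

### 3.3 Definite points

**Lemma 8.** *If $(B,m)$ or $(-B,-m)$ is positive at $S$, then $E_\chi^2+P_\chi^2\le\mathcal R$ for cutoffs supported close enough to $S$.*

*Proof.* We may assume $\operatorname{supp}\chi\cap K=\emptyset$. Let $\mathfrak a_j^\chi,\mathfrak b^\chi$ be the forms with the factor $\chi^2$ inserted under the integral. Test (7) with $\omega=\chi^2w$, with $\phi=\chi^2v$, and with $\phi=\chi^2w$.

The data terms are $\mathcal R$ by (9). The terms containing $\nabla\chi$ are bounded by
$$C\int|\nabla\chi|\big(|\nabla v||w|+|\nabla w||v|+|\nabla w||w|+|B\nabla v||v|\big)\le Ch(EW+W^2+PE),$$
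because $\delta^\alpha$ and $\delta^\gamma$ are comparable on $\operatorname{supp}\nabla\chi$. Subtracting the first identity from the second, and keeping the third, we get
$$\mathfrak b^\chi(v,v)+\mathfrak b^\chi(v,w)=\mathcal R,\qquad \mathfrak a_1^\chi(w,w)+\mathfrak b^\chi(v,w)=\mathcal R. \tag{11}$$

We claim that
$$\int\chi^2\big(M\nabla v\cdot\nabla v+h^{-2}\sigma v^2\big)\le\mathcal R \tag{12}$$
for a pair $(M,\sigma)$ that is positive at $S$.

If $(-B,-m)$ is positive, subtract the identities (11). This gives (12) with $(M,\sigma)=(-B,-m)$.

If $(B,m)$ is positive, add them and complete the squares in $\nabla w$ and $w$. This gives (12) with the coefficients $B-BA_1^{-1}B$ and $m-m^2/\Sigma_1=m\Sigma_2/\Sigma_1$. Near $S$ the eigenvalues of $A_1^{-1/2}BA_1^{-1/2}$ lie in $[0,1-\Lambda^{-2}]$, so $B-BA_1^{-1}B\ge\Lambda^{-2}B$. Thus (12) holds with $(M,\sigma)=(\Lambda^{-2}B,\,m\Sigma_2/\Sigma_1)$.

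Lemma 7(b) now gives $E_\chi^2\le\mathcal R$. Near $S$ we have $M\ge0$ and $|\sigma|\le\sigma+2\delta^\alpha$. Hence, by (3) and (12),
$$P_\chi^2\le C\int\chi^2\big(M\nabla v\cdot\nabla v+h^{-2}|\sigma|v^2\big)\le\mathcal R+CE_\chi^2\le\mathcal R.\qquad∎$$

### 3.4 Crossing points

**Lemma 9.** *Let $\alpha=\gamma$ and let $x_0$ be a crossing point. For cutoffs supported close enough to $x_0$,*
$$E_\chi^2\le C(P+W)H+\mathcal R .$$

*Proof.* Take $\operatorname{supp}\chi$ disjoint from $K$, and so small that $XA_j,X\Sigma_j$ are bounded near it and Lemma 7(b) applies to $(XB,Xm)$. Formally we would test (7) with $\chi^2Xv$ and $\chi^2Xw$. These are not admissible, so we use the flow instead.

On $\mathcal V\times\mathcal W$ define the bounded symmetric form
$$Q\big((v,w),(\phi,\omega)\big)=\mathfrak b(v,\phi)+\mathfrak a_1(v,\omega)+\mathfrak a_1(w,\phi)+\mathfrak a_1(w,\omega).$$
Add the first equation of (7) to the second one tested with $\phi+\omega$. This shows that $U=(v,w)$ satisfies
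$$Q\big(U,(\phi,\omega)\big)=L(\phi,\omega):=\int g(\phi+\omega)+G\cdot\nabla(\phi+\omega)+f\omega .$$

The field $Y=\chi^2X$ is tangent to $\Gamma$. So its flow $\Phi_t$ consists of diffeomorphisms of $\overline\Omega$, and $\delta\circ\Phi_t$ is comparable to $\delta$ uniformly for $|t|\le1$. Hence $T_tu=u\circ\Phi_t$ is a strongly continuous group on $\mathcal V$, on $\mathcal W$, and on each $L^2(\delta^s dx)$.

Put $Q_t=Q(T_t\cdot,T_t\cdot)$. By symmetry,
$$Q_t(U,T_{-t}U)=Q(T_tU,U)=L(T_tU).$$
Therefore
$$\frac{Q-Q_t}{t}\,(U,T_{-t}U)=L\Big(\frac{T_{-t}U-T_tU}{t}\Big). \tag{13}$$
To let $t\to0$ we use
$$T_tu-u=\int_0^tT_s(Yu)\,ds, \tag{14}$$
which holds whenever $u$ and its distributional derivative $Yu$ are locally integrable.

*The right side of (13).* Since $\alpha=\gamma$, we have $p=\alpha$ in regime (A) and $p=\alpha+2$ in regime (S). In both cases $\|\nabla v\|_p+\|\nabla w\|_{-p}\le C_hH$. The term with $G$ vanishes. By (14), the right side converges to
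$$-2\int g\,Y(v+w)+f\,Yw=\mathcal R .$$

*The left side of (13).* By a change of variables, $Q_t$ is obtained from $Q$ by replacing each coefficient pair $(M,\sigma)\in\{(B,m),(A_1,\Sigma_1)\}$ with
$$M_t=\frac{\Phi_t'M(\Phi_t')^{T}}{\det\Phi_t'}\circ\Phi_{-t},\qquad\sigma_t=\frac{\sigma}{\det\Phi_t'}\circ\Phi_{-t},$$
where primes denote Jacobian matrices. By (14), the quotients $(M-M_t)/t$ and $(\sigma-\sigma_t)/t$ are uniformly bounded. They converge in $L^1$ to
$$\dot M=YM+(\operatorname{div}Y)M-Y'M-M(Y')^{T},\qquad\dot\sigma=Y\sigma+(\operatorname{div}Y)\sigma .$$
In regime (S) we have $B_t=B$. So in both regimes the forms $(Q-Q_t)/t$ are uniformly bounded on $\mathcal V\times\mathcal W$, and they converge pointwise by dominated convergence. Since $T_{-t}U\to U$, identity (13) becomes
$$\int\dot B\nabla v\cdot\nabla v+h^{-2}\dot m\,v^2+\int\dot A_1\nabla w\cdot\nabla(2v+w)+h^{-2}\dot\Sigma_1w(2v+w)=\mathcal R .$$

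The second integral is at most $CW(E+W)$ in absolute value. Moreover
$$|(\dot B-\chi^2XB)\nabla v\cdot\nabla v|\le C|B\nabla v||\nabla v|,\qquad|\dot m-\chi^2Xm|\le C|m|,$$
and the first difference vanishes in regime (S). These two errors contribute at most $CPE$. Hence
$$\int\chi^2\big((XB)\nabla v\cdot\nabla v+h^{-2}(Xm)v^2\big)\le C(P+W)H+\mathcal R,$$
and Lemma 7(b) concludes the proof. ∎

### 3.5 Proof of Proposition 6

Suppose first that every point is definite. The points of either sign then form a relatively open subset of $\Gamma$, so the sign is constant on each component $S$ of $\Gamma$. By compactness, $(B,m)$ or $(-B,-m)$ is positive at $S$. Apply Lemma 8 with a cutoff equal to $1$ near $S$, for each $S$, and Lemma 7(a) in the rest of $\Omega$. This gives $E^2+P^2\le\mathcal R$, and then $H^2\le\mathcal R$ by (8).

Now let $\alpha=\gamma$ and allow crossing points. Each point of $\overline\Omega$ has a cutoff, equal to $1$ near it, to which Lemma 7(a), 8 or 9 applies. A finite covering gives $E^2\le C(P+W)H+\mathcal R$. By (8), $H^2\le CPH+\mathcal R$, and so
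$$H^2\le C_1P^2+\mathcal R \tag{15}$$
with a constant $C_1$ that is now fixed.

At crossing points $|B|+|m|=o(\delta^\alpha)$. So the set of crossing points has an open neighborhood $O$, independent of $h$, on which the integrand of $P^2$ is at most $1/(2C_1)$ times that of $E^2$. The compact set $\overline\Omega\setminus O$ contains only interior points and definite points. Covering it by means of Lemmas 7(a) and 8, we get
$$P^2\le\frac{E^2}{2C_1}+\mathcal R .$$
With (15), this gives $H^2\le\mathcal R$.

In both cases $H^2\le ChH^2+C_hD^2$, and the proposition follows for small $h$. ∎

## 4. Discreteness

### Proof of Theorem 1

Fix $h$ so small that Proposition 6 applies, and Lemma 5 applies with $N=\gamma/2$. Put $\lambda_0=h^{-2}$. Functions are now complex-valued.

Let $\mathcal Y$ be the Hilbert space of triples $y=(f,g,G)$ with $G=0$ outside $K$ and finite norm $D$. Let $\mathcal Y_0$ be the subspace of triples with $f\in L^2$ for which (7) has a solution $(v,w)\in\mathcal V\times H_0^1$. By Proposition 6 this solution is unique and depends linearly on $y$. Define maps $\mathcal Y_0\to\mathcal Y$ by
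$$\begin{aligned}
&\text{(A)}:&&\mathcal K_1y=(\Sigma_2v,\ \Sigma_1w+mv,\ 0),&&\mathcal K_2y=0,\\
&\text{(S)}:&&\mathcal K_1y=(\Sigma_2v,\ \Sigma_1w,\ 0),&&\mathcal K_2y=(0,0,B\nabla v).
\end{aligned}$$

*Compactness.* Let $(y_i)$ be bounded in $\mathcal Y_0$. By Proposition 6 the solutions $(v_i,w_i)$ are bounded in $H^1_{loc}$, so a subsequence converges in $L^2_{loc}$. By (9),
$$\int_{\delta<\varepsilon}\delta^p|v_i|^2+\delta^{-p}|w_i|^2\le C\varepsilon^\tau .$$
Hence $v_i$ converges in $\|\cdot\|_p$ and $w_i$ converges in $\|\cdot\|_{-p}$. In regime (A) we also have $\|mv\|_{-p}\le C\|v\|_p$ by (3). So $\mathcal K_1y_i$ converges.

Next take a real $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $K$. Testing the equation for $v_i-v_j$ with $\zeta^2\overline{(v_i-v_j)}$ gives
$$\|\zeta\nabla(v_i-v_j)\|^2\le C\|v_i-v_j\|_{L^2(\operatorname{supp}\zeta)}\to0 .$$
So $\mathcal K_2y_i$ converges.

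Extend $\mathcal K_1,\mathcal K_2$ by continuity to $\overline{\mathcal Y_0}$, and by zero on its orthogonal complement. They become compact operators on $\mathcal Y$. Put
$$\mathcal K(\lambda)=(\lambda_0-\lambda)\mathcal K_1+(1-\lambda_0/\lambda)\mathcal K_2 .$$
This family is analytic in $\mathbb C\setminus\{0\}$, and in $\mathbb C$ if $\mathcal K_2=0$. It vanishes at $\lambda_0$. By the analytic Fredholm theorem, $\ker(I-\mathcal K(\lambda))$ is finite-dimensional, and it is trivial outside a set with no accumulation point in the domain of analyticity.

*Eigenfunctions.* Let $(v,w)$ solve (2), with $\lambda\ne0$ in regime (S). Then $v\in\mathcal V$. In regime (S) this is Caccioppoli's inequality $\|\delta\nabla v\|\le C\|v\|$. Also
$$\mathfrak a_1(w,\phi)=\int\big((\lambda_0-\lambda)\Sigma_1w-\lambda mv\big)\phi-B\nabla v\cdot\nabla\phi\qquad(\phi\in H^1(\Omega)),$$
and $\|mv\|_{-\gamma}+\|B\nabla v\|_{-\gamma}<\infty$.

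For $0\le s\le\gamma$, Lemma 5(a) with $\theta=t^{-s/2}$ shows that $\|w\|_{-s}<\infty$ implies $\|w\|_{-s-2}<\infty$. After finitely many steps we get $\|w\|_{-\gamma}<\infty$. In regime (S), Lemma 5(b) then gives $\|w\|_{-\gamma-4}<\infty$. In both regimes $\|w\|_{-p}<\infty$.

In regime (A), the pair $(v,w)$ solves (7) with
$$y=(\lambda_0-\lambda)(\Sigma_2v,\ \Sigma_1w+mv,\ 0).$$
In regime (S), put $\tilde w=\lambda_0w/\lambda$ and multiply the second equation of (2) by $\lambda_0/\lambda$. The pair $(v,\tilde w)$ then solves (7) with
$$y=\big((\lambda_0-\lambda)\Sigma_2v,\ (\lambda_0-\lambda)\Sigma_1\tilde w,\ (1-\lambda_0/\lambda)B\nabla v\big).$$

In both regimes $y\in\mathcal Y_0$ and $y=\mathcal K(\lambda)y$. The linear map $(v,w)\mapsto y$ is injective by Proposition 6. So the eigenspace embeds in $\ker(I-\mathcal K(\lambda))$. Since $\mathcal K_2=0$ in regime (A), and also when $B\equiv0$, the theorem follows. ∎

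### Proof of Corollary 2

Take $\alpha=\gamma=0$.

(a) Use regime (S). Boundary points with $n\ne1$ are definite. If $n(x_0)=1$, there is a smooth tangent field $X$ with $Xn(x_0)>0$, so $x_0$ is a crossing point. The hypothesis is open because $\Gamma$ is compact. It is dense by Sard's theorem: approximate $n$ by a smooth function and add a suitable small constant.

(b) Use regime (A) and put $b=a_1-a_2$. Boundary points with $b\ne0$ are definite, because $bm\ge0$ on $\Gamma$ and $m$ is continuous. If $b(x_0)=0$, choose a tangent field $X$ with $Xb(x_0)>0$. Along the integral curve through $x_0$, the function $b$ passes from negative to positive values. Then $bm\ge0$ forces $m(x_0)=0$ and $Xm(x_0)\ge0$. So $x_0$ is a crossing point. ∎

## 5. Counterexamples

Let $\Omega$ be the unit ball, $r=|x|$, $A_2=I$ and $\Sigma_2=1$. Let $Y_l\neq0$ be a homogeneous harmonic polynomial of degree $l$, and put $\mu=2l+d-1$. Then $\Delta(\psi(r)Y_l)=r^{-\mu}(r^\mu\psi')'\,Y_l$.

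### Proof of Theorem 3

Let $\psi$ be the regular solution of $(r^\mu\psi')'=\lambda(1+m)r^\mu\psi$ with $\psi(0)=1$, and let $\varphi$ be the one for $m=0$. Thus
$$\psi(r)=1+\lambda\int_0^rs^{-\mu}\int_0^st^\mu(1+m)\psi\,dt\,ds .$$
By this Volterra equation, $\psi$ is entire in $\lambda$ and jointly continuous in $(m,\lambda)$. Moreover $\psi,\varphi=1+O(1/\mu)$ on $[0,1]$, uniformly for bounded $m$ and $\lambda$. We have
$$r^\mu(\psi'\varphi-\psi\varphi')=\lambda\int_0^rm\psi\varphi\,t^\mu dt. \tag{16}$$
Put $d_l(m,\lambda)=\int_0^1m\psi\varphi\,r^\mu dr$. If $d_l(m,\lambda)=0$, the nonzero Cauchy data of $\psi$ and $\varphi$ at $r=1$ are proportional. Then $(\psi Y_l,c\varphi Y_l)$ solves (1) for some $c\neq0$.

**Claim.** *Let $m_0\in\mathcal F$ be supported in $\{r\le r_0\}$, with $0<r_0<1$. Let $q(\lambda)=q_0+q_1\lambda+q_2\lambda^2$ have real coefficients. Then there are $m_l\to m_0$ in $\mathcal F$ and $r_1>0$ such that $r_1^{-\mu}d_l(m_l,\cdot)\to q$ locally uniformly in $\mathbb C$ as $l\to\infty$.*

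To prove this, note that
$$\varphi=\sum_{j\ge0}\frac{\lambda^jr^{2j}}{\prod_{i=1}^j2i(2i-1+\mu)} .$$
Hence $\varphi^2=\sum_jc_j\lambda^jr^{2j}$, where $0<c_j\le\mu^{-j}/j!$ for all $j$, and $c_j\ge c\mu^{-j}$ for $j\le2$.

Fix $r_0<r_1<r_2<1$. Choose real $b_0,b_1,b_2\in C_c^\infty(r_2,1)$ such that, for $0\le i,j\le2$, the integral $\int b_ir^{2j}dr$ is $1$ if $i=j$ and $0$ otherwise. Set
$$\beta_l=\sum_{i=0}^2\frac{q_i}{c_i}b_i,\qquad m_l=m_0+(r_1/r)^\mu\beta_l .$$
The function $\beta_l$ and each of its derivatives are $O(\mu^2)$. So $m_l\in\mathcal F$ for large $l$, and $m_l\to m_0$. Locally uniformly in $\lambda$,
$$\int\beta_l\varphi^2dr=q(\lambda)+O(1/\mu).$$

Let $\psi$ correspond to $m_l$. Since $\int_0^1|m_l|r^\mu dr\le C\mu^2r_1^\mu$, identity (16) gives $(\psi/\varphi)'=O(\mu^2(r_1/r_2)^\mu)$ on $[r_2,1]$. Therefore
$$r_1^{-\mu}d_l(m_l,\lambda)=O\big((r_0/r_1)^\mu\big)+\frac{\psi(1)}{\varphi(1)}\int\beta_l\varphi^2dr+O\big(\mu^4(r_1/r_2)^\mu\big)\longrightarrow q(\lambda).$$
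This proves the claim.

The functions $m_0$ of the claim are dense in $\mathcal F$, by dilation. It follows that each of the following subsets of $\mathcal F$ is open and dense.

1. For an open disc with center $z$: the set of $m$ for which some $d_l(m,\cdot)\not\equiv0$ has a zero in the disc. It is open by Rouché's theorem. It is dense by the claim with $q=(\lambda-z)(\lambda-\bar z)$ and Hurwitz's theorem.
2. For an open real interval with center $z$: the set of $m$ for which some $d_l(m,\cdot)$ takes both signs on the interval. It is open by continuity, and dense by the claim with $q=\lambda-z$.
3. For $j\ge1$: the set of $m$ with $|\{m=0\}\cap\Omega|<1/j$. It is open because $|\{|m|\le\varepsilon\}\cap\Omega|$ decreases to $|\{m=0\}\cap\Omega|$ as $\varepsilon\to0$. It is dense because the zero sets in $\Omega$ of $m+te^{-1/(1-r^2)}$ are disjoint for distinct $t$.

The set $\mathcal F$ is open in a Fréchet space, so it is a Baire space. Intersecting over rational discs, rational intervals and $j$ proves the theorem. ∎

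### Proof of Proposition 4

Take $A_1=(1+b(r))I$ and $\Sigma_1=1+m(r)$, with the following choices.

- For (a): $b=(1-r^2)^{\gamma+2}$ and $m=(1-r^2)^\gamma$. Then (3) holds, and every boundary point is definite with $\alpha=\gamma+2$.
- For (b): $m=1$, and $b$ is smooth and nonincreasing, equal to $1$ near $r=0$ and to $0$ near $r=1$.

In both cases $b(1)=0$, and $-b'/r$ is bounded and nonnegative. Let $\lambda$ range over a bounded real interval, let $l$ be large, and let $\varphi$ be as above. Note that $\varphi'=O(1/\mu)$.

The function $\psi Y_l$ solves the first equation of (1) if
$$(r^\mu(1+b)\psi')'=r^\mu V\psi,\qquad V=\lambda(1+m)-lb'/r\ge-C .$$
Take the regular solution with $\psi(0)=1$. As long as $\psi>0$, the function $y=(1+b)\psi'/\psi$ satisfies
$$y(0)=0,\qquad y'=V-\frac{y^2}{1+b}-\frac{\mu y}r .$$
At a first point with $y=-1$ we would have $y'\ge\mu-C-1>0$, which is impossible. Hence $\psi>0$ and $\psi'/\psi>-1$ on $[0,1]$. In particular $\psi(t)\le e\,\psi(r)$ for $t\le r$.

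Put $z=\psi'/\psi-\varphi'/\varphi$. If $z(1)=0$, then $\lambda$ is an eigenvalue. The Wronskian identity is
$$r^\mu(1+b)\psi\varphi\,z=\int_0^rt^\mu q\,\psi\varphi\,dt,\qquad q=\lambda(m-b)-b'\Big(\frac lr+\frac{\varphi'}{\varphi}\Big).$$
Since $|q|\le C\mu$, it gives $|z|\le C$. So $(\log\psi\varphi)'=O(1)$, and
$$z(1)=\int_0^1t^\mu q(t)\big(1+O(1-t)\big)\,dt .$$

(a) Substitute $t=1-s/\mu$ and use $l/\mu\to\frac12$. By dominated convergence,
$$\mu^{\gamma+1}z(1)\to\int_0^\infty e^{-s}\big(\lambda(2s)^\gamma+(\gamma+2)(2s)^{\gamma+1}\big)ds=c_\gamma(\lambda-\lambda_*),$$
where $c_\gamma>0$ and $\lambda_*=-2(\gamma+1)(\gamma+2)$. By the intermediate value theorem, every neighborhood of $\lambda_*$ contains, for all large $l$, an eigenvalue with an eigenfunction of angular degree $l$. These eigenfunctions are linearly independent, so the spectrum is not discrete.

(b) Here $\mu z(1)\to\lambda$, so $z(1)<0$ at $\lambda=-\varepsilon$ for large $l$. At $\lambda=0$ we have $q=-lb'/r\ge0$ and $q\not\equiv0$, so $z(1)>0$ by the Wronskian identity. Hence every interval $(-\varepsilon,0)$ contains an eigenvalue. ∎
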